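# Separated constituents of twisted Foulkes characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paget and Wildon showed that the minimal constituents of a twisted Foulkes character are labelled by the minimal types of set family tuples. We prove that minimality can be dropped for every partition whose column lengths are sufficiently separated: such a partition labels a constituent if and only if it is the type of some set family tuple. The separation condition is empty for minimal types, and it holds whenever consecutive column lengths differ by a logarithmic amount. Under a stronger condition we prove the analogous rule for all plethysms $s_\nu\circ s_\mu$. We also obtain an exact positivity criterion for a family of Kronecker coefficients.

## 1. Introduction

Let $m,n\in\mathbb N$ and let $\nu$ be a partition of $n$. The *twisted Foulkes character* $\phi^{(m^n)}_\nu$ is obtained by inflating $\chi^\nu$ from $S_n$ to $S_m\wr S_n$ and inducing to $S_{mn}$. It corresponds to the plethysm $s_\nu\circ s_{(m)}$, and its decomposition belongs to Stanley's Problem 9 [St].

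Paget and Wildon [PW1] found the minimal and maximal constituents of $\phi^{(m^n)}_\nu$ in the dominance order, using families of sets and multisets. Their rules were extended to all plethysms in [PW2, dBPW]. Here we show that the same objects decide occurrence for a large class of partitions between the extremes.

We need two definitions. Write $\lambda'$ for the conjugate of $\lambda$, write $\varepsilon_i$ for the $i$th unit vector, and put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$.

**Definition 1.1.**

(i) A *tableau family tuple* of *shape* $\mu^\nu$ is a tuple $(\mathcal T_1,\dots,\mathcal T_{\nu_1})$ in which $\mathcal T_j$ is a set of $\nu'_j$ distinct semistandard $\mu$-tableaux. Its *weight* is the sequence whose $i$th term counts all entries equal to $i$. When $\mu=(1^m)$ we call it a *set family tuple*, and say that it has *type* $\lambda$ if its weight is $\lambda'$.

(ii) Given a shape and a partition $\gamma$, an index $i$ is *loose* for $\gamma$ if some tuple of that shape has weight $\gamma+\alpha_i$.

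**Definition 1.2.** Let $J$ be a set of indices. The *blocks* of $J$ are the intervals formed by joining $i$ to $i+1$ for each $i\in J$. Write $i\sim j$ if $i$ and $j$ are distinct and lie in the same block. A sequence $\gamma$ is *$g$-separated on $J$* if it is strictly decreasing on each block and
$$\sum_{j\,:\,j\sim i}\frac1{|\gamma_i-\gamma_j|}\le\frac1g\qquad\text{for every } i.$$

We prove the following two theorems.

**Theorem 1.3.** *Let $\kappa$ be $\nu$ for even $m$ and $\nu'$ for odd $m$, and put $k=\kappa_1$. Consider set family tuples of shape $(1^m)^\kappa$. Let $\lambda$ be a partition of $mn$ such that $\lambda'$ is $70km$-separated on its set of loose indices. Then $\chi^\lambda$ is a constituent of $\phi^{(m^n)}_\nu$ if and only if one of these tuples has type $\lambda$.*

**Theorem 1.4.** *Let $\mu$ be a partition of $m$, and consider tableau family tuples of shape $\mu^\nu$. Let $\lambda$ be a partition of $mn$ with $N$ parts such that*
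$$\lambda_i-\lambda_{i+1}\ge 4\nu_1\sqrt{m^3(m+N)\nu_1'}$$
*for every loose index $i$. Then $s_\lambda$ appears in $s_\nu\circ s_\mu$ if and only if one of these tuples has weight $\lambda$.*

A weight that is maximal in the dominance order has no loose indices, so both hypotheses hold for it vacuously. The theorems therefore contain the two main theorems of [PW1], and the description of the extreme constituents in [PW2, dBPW].

Theorem 1.3 can be applied without finding the loose indices. Since $\lambda'_i-\lambda'_{i+1}$ is the multiplicity of $i$ as a part of $\lambda$, its hypothesis follows from the condition
$$\text{every } i<\lambda_1\text{ is a part of }\lambda\text{ at least }140km(1+\log\lambda_1)\text{ times.}\tag{1}$$

**Example.** Some hypothesis is needed. The tuple $(\{\{1,2\}\},\{\{1,3\}\})$ has type $(3,1)$, but $\phi^{(2^2)}_{(2)}=\chi^{(4)}+\chi^{(2,2)}$.

For a positive example, let $N$ be odd, and let $g$ be a multiple of $3$ with $420(1+\log N)\le g\le N/10$. Put $n=gN(N+1)/6$. Corollary 7.1, with $s=(N+1)/2$, shows that $(N^g,(N-1)^g,\dots,1^g)$ labels a constituent of the Foulkes character $\phi^{(3^n)}_{(n)}$. This partition is far from minimal, since it dominates a type with first part at most $(N+1)/2$.

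Both proofs begin by reducing to a single exterior power. A counterexample there gives a highest weight that cannot be lowered by certain roots. For Theorem 1.3 we then construct operators that measure whether a given $m$-set occurs in a highest weight vector. A trace norm estimate shows that a certain sum of these operators has non-negative trace, while a direct calculation shows that it is negative definite.

Section 2 reviews earlier work. Section 3 contains the reductions, and Section 4 develops the linear relations used in the estimate. The theorems are proved in Sections 5 and 6. Section 7 gives corollaries, shows that the linear dependence on $k$ is necessary, and records what remains open.

## 2. Background on plethysms

The following results are closest to ours.

(i) De Boeck, Paget and Wildon [dBPW, Theorem 1.5], strengthening [PW2], identify the maximal constituents of $s_\nu\circ s_\mu$ with its maximal weights. They also find the multiplicities of these constituents. Our results concern occurrence only.

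(ii) Closed, or shifted, families give constituents that need not be extreme; see [PW1] and Klivans and Reiner [KR, Proposition 5.10]. Open Problem 5.11 of [KR] asks what can be said about the rest of $s_{(1^n)}\circ s_{(1^m)}$. We make no closure assumption.

(iii) Fischer and Ikenmeyer [FI] prove that deciding positivity of plethysm coefficients is NP-hard. Ikenmeyer, Mulmuley and Walter [IMW] prove the same for Kronecker coefficients. Both use weights at which every family is closed.

Positivity is also known for special shapes, such as the even partitions treated in [BCI]. Our theorems resemble Kostant's conjecture that every dominant weight of the exterior algebra of the adjoint representation is a highest weight. That conjecture was proved for $\mathfrak{sl}_N$ in [BZ].

Several of our tools are classical. The operators $z_X$ of Section 5 are step operators in the sense of Mickelsson [Mi]. The exchange rule of Section 4 is Yang's rational $R$-matrix. The symmetry behind Lemma 4.4 is an instance of the dynamical Weyl group, or Zhelobenko, symmetry studied in [EV, KNV]. We prove the case that we need.

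Finally, with $\kappa$ as in Theorem 1.3, the involution $\omega$ gives
$$\langle\phi_\nu^{(m^n)},\chi^\lambda\rangle=\langle s_\kappa\circ s_{(1^m)},s_{\lambda'}\rangle;\tag{2}$$
see [Mac, I.8, Example 1(a)].

## 3. Highest weight vectors and plethysm

### 3.1. Notation

Let $[N]=\{1,\dots,N\}$. Let $E=\mathbb C^N$ have orthonormal basis $e_1,\dots,e_N$, and let $E_{ij}$ be the matrix units. For $J\subseteq[N-1]$ put $L_J=\prod_B\mathrm{GL}(E_B)$, where $B$ runs over the blocks of $J$ in $[N]$ and $E_B=\langle e_i:i\in B\rangle$. We identify a set $X\subseteq[N]$ with the weight $\sum_{i\in X}\varepsilon_i$.

Except for Verma modules, all modules are rational and finite-dimensional, and carry an inner product with $E_{ij}^*=E_{ji}$. For an $L_J$-module $M$, let $M^\sigma$ be the space of vectors of weight $\sigma$ killed by $E_{i,i+1}$ for all $i\in J$. If $M^\sigma\ne0$, then $\sigma$ is a *$J$-highest weight* of $M$. Let $\Delta(\sigma)$ be the irreducible $L_J$-module of highest weight $\sigma$, with unit highest weight vector $v_\sigma$.

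In any module, $P$ denotes the orthogonal projection onto $\bigoplus_\sigma M^\sigma$. It commutes with homomorphisms. On vectors of dominant weight $\sigma$, it agrees with the projection onto the $\Delta(\sigma)$-isotypic component.

We use Pieri's rule, the branching rule from $\mathrm{GL}_r$ to $\mathrm{GL}_{r-1}$, and two further standard facts.

* **(F1)** If $\sigma$ is a weight of a $\mathrm{GL}(E)$-module and $\sigma_i>\sigma_j$, then so is $\sigma-\varepsilon_i+\varepsilon_j$. Hence so is every partition dominated by the decreasing rearrangement of $\sigma$.
* **(F2)** The dimension of $(W\otimes\Delta(\sigma))^{\sigma+\beta}$ is at most that of the $\beta$-weight space of $W$.

### 3.2. Reduction to one column

Write $\Delta^\nu$ for the Schur functor. Put $V=\Delta^\mu E$ and $k=\nu_1$. The module $\bigotimes_{j=1}^k\bigwedge^{\nu'_j}V$ has a weight basis indexed by the tuples of shape $\mu^\nu$ with entries in $[N]$. It maps onto $\Delta^\nu V$, whose character is $s_\nu\circ s_\mu$. With (2), this proves the "only if" part of both theorems.

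For a weight $\gamma$ of any $\mathrm{GL}(E)$-module, call $i$ *loose* if $\gamma+\alpha_i$ is also a weight. This agrees with Definition 1.1.

**Lemma 3.1.** *Let $\gamma$ be a weight of $\bigotimes_j\bigwedge^{\nu'_j}V$ with loose set $J$, and suppose that $\gamma_i>\gamma_{i+1}$ for all $i\in J$. Then $\gamma=\sum_j\gamma^{(j)}$ for weights $\gamma^{(j)}$ of $\bigwedge^{\nu'_j}V$, with loose sets $J_j\subseteq J$, such that*
$$\gamma^{(j)}_i-\gamma^{(j)}_{i+1}\ge\frac{\gamma_i-\gamma_{i+1}}k-2\qquad\text{for all } i\in J_j.$$
*If each $\gamma^{(j)}$ is a $J_j$-highest weight of $\bigwedge^{\nu'_j}V$, then $s_\gamma$ appears in $s_\nu\circ s_\mu$.*

*Proof.* Choose a decomposition into weights that minimizes $\sum_j|\gamma^{(j)}|^2$. Clearly $J_j\subseteq J$.

Fix $i\in J_j$ and put $h_l=\gamma_i^{(l)}-\gamma_{i+1}^{(l)}$. Some $l$ has $h_l\ge(\gamma_i-\gamma_{i+1})/k>0$, and we may assume $l\neq j$. By (F1), we may replace $\gamma^{(j)}$ and $\gamma^{(l)}$ by $\gamma^{(j)}+\alpha_i$ and $\gamma^{(l)}-\alpha_i$. The sum of squares changes by $2h_j-2h_l+4$, so $h_j\ge h_l-2$.

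A $J_j$-highest vector of weight $\gamma^{(j)}$ is also killed by $E_{i,i+1}$ for $i\notin J_j$, because $\gamma^{(j)}+\alpha_i$ is not a weight. So it is a highest weight vector for $\mathrm{GL}(E)$. The map $\bigotimes_j\bigwedge^{\nu'_j}V\to\Delta^\nu V$ can be realized as multiplication of minors in a polynomial ring [Fu, Chapter 8]. The product of our $k$ vectors is therefore a non-zero highest weight vector of weight $\gamma$. ∎

### 3.3. Reduction to one lowering step

**Lemma 3.2.** *Let $\gamma$ be a weight of an $L_J$-module $W$. Suppose that $\gamma$ is weakly decreasing on each block but is not a $J$-highest weight. Then there exist $J'\subseteq J$, a block $B$ of $J'$ with least element $a$, an element $b\in B\setminus\{a\}$ and an integer $t\ge0$ such that the $L_{J'}$-module $M=W\otimes\mathrm{Sym}^tE_B$ and the weight*
$$\rho=\gamma+(t+1)\varepsilon_a-\varepsilon_b$$
*satisfy*
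$$M^\rho\ne0,\qquad M^{\rho-\varepsilon_i+\varepsilon_b}=0\quad\text{for } a\le i<b.\tag{3}$$

*Proof.* Choose $J'\subseteq J$ minimal such that $\gamma$ is not a $J'$-highest weight. It is non-empty. Let $a=\min J'$, and let $B=\{a,\dots,c\}$ be its block.

Since $\gamma$ is $(J'\setminus\{a\})$-highest, the branching rule gives a $J'$-highest weight $\sigma$ of $W$ that agrees with $\gamma$ outside $B$, has the same sum, and satisfies
$$\sigma_a\ge\gamma_{a+1}\ge\sigma_{a+1}\ge\dots\ge\gamma_c\ge\sigma_c.$$
By Pieri's rule, $\gamma+s\varepsilon_a$ is a $J'$-highest weight of $W\otimes\mathrm{Sym}^sE_B$ for large $s$. The least $s$ with this property is positive; call it $t+1$.

Since $\mathrm{Sym}^{t+1}E_B$ embeds in $\mathrm{Sym}^tE_B\otimes E_B$, there is $b\in B$ with $M^{\gamma+(t+1)\varepsilon_a-\varepsilon_b}\neq0$. Take the least such $b$. Then (3) holds, and $b\ne a$ by the choice of $t$. ∎

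## 4. Exchange systems

In this section $\rho$ is a weight that is $62m$-separated on $J$. Put
$$x_i=\rho_i-i,\qquad\delta=1/30.$$
If $i\sim j$, then $|x_i-x_j-1|\ge|\rho_i-\rho_j|$.

### 4.1. Definition and estimates

Let $I\subseteq[N]$. An *ordering* of $I$ is a total order on its intersection with each block. A subset is *initial*, or *final*, if it is so in each of these orders. A collection of subsets of $I$ is *stable* if it is preserved by the transpositions $(ij)$ with $i,j\in I$ and $i\sim j$. Let $\mathcal X$ be a stable collection of sets of size at most $m$.

**Definition 4.1.** An *exchange system* on $\mathcal X$ assigns to each ordering $\prec$ a function $f^\prec$ from $\mathcal X$ to a fixed vector space, subject to the following rule. If $j$ immediately follows $i$ in $\prec$, and $\prec'$ is obtained by swapping them, then
$$f^{\prec'}(X)=f^\prec(X)+\frac{f^\prec(X)-f^\prec((ij)X)}{x_i-x_j-1}.\tag{4}$$

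The operator in (4) is $R_{ij}=(x_i-x_j-(ij))/(x_i-x_j-1)$. Operators on disjoint pairs commute, $R_{ji}R_{ij}=1$, and Yang's identity $R_{jk}R_{ik}R_{ij}=R_{ij}R_{ik}R_{jk}$ holds in the group algebra of $S_3$. By the Coxeter presentation, every function $f$ therefore extends uniquely to an exchange system taking the value $f$ at the natural ordering. Constant functions extend to constant systems.

**Lemma 4.2.** *Fix a norm and an ordering $\prec$, and choose an ordering $\prec_X$ for each $X\in\mathcal X$. Every exchange system satisfies*
$$\max_X\|f^{\prec_X}(X)-f^\prec(X)\|\le\delta\max_X\|f^\prec(X)\|,$$
$$\sum_X\|f^{\prec_X}(X)-f^\prec(X)\|\le\delta\sum_X\|f^\prec(X)\|.$$

*Proof.* For an unordered pair $i\sim j$, define a matrix $\Theta_{ij}$ indexed by $\mathcal X$ as follows. Whenever $(ij)X\ne X$, its entries at $(X,X)$ and $(X,(ij)X)$ are $1/|\rho_i-\rho_j|$. All its other entries are zero. Then $\Theta_{ij}$ bounds $R_{ij}-1$ and $R_{ji}-1$ entrywise in absolute value.

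The sum $\Theta$ of these matrices is symmetric, with row sums at most $2m/(62m)=1/31$. One can pass between any two orderings by swapping each pair at most once. Expanding the resulting product of operators gives
$$\|f^{\prec_X}(X)-f^\prec(X)\|\le\sum_Y(\Theta+\Theta^2+\cdots)_{XY}\,\|f^\prec(Y)\|.$$
The matrix on the right has row and column sums at most $1/30$. ∎

**Lemma 4.3.** *Let $I$ lie in one block, and let $f$ be an exchange system on the singletons of $I$. Let $\ell(i)$ be the value at $i$ for any ordering that ends with $i$. If $a<b$ and $\prec$ begins with $a,b$, then*
$$f^\prec(b)-f^\prec(a)=\sum_{i\in I}c_i\,\ell(i)$$
*for real numbers $c_i$ such that $c_i>0$ whenever $i>b$.*

*Proof.* Swaps not involving $i$ do not change the value at $i$, so $\ell(i)$ is well defined. Consider
$$\Phi(z)=\sum_{i\in I}\frac{f^\prec(i)}{z-x_i+1}\prod_{j\prec i}\frac{z-x_j}{z-x_j+1}.$$
This function does not depend on the ordering. Indeed, for the swap in (4) it suffices to check that
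$$f^\prec(i)(z-x_j+1)+f^\prec(j)(z-x_i)=f^{\prec'}(j)(z-x_i+1)+f^{\prec'}(i)(z-x_j),$$
and the two sides have the same coefficient of $z$ and agree at $z=x_i-1$.

Computing the residue at $x_i-1$ with $i$ placed last gives
$$\Phi(z)=\sum_i\frac{\omega_i\,\ell(i)}{z-x_i+1},\qquad\omega_i=\prod_{j\in I\setminus\{i\}}\Bigl(1-\frac1{x_i-x_j}\Bigr)>0.$$
Put $u=x_a-x_b>1$. The ordering that begins with $a,b$ gives $\Phi(x_b)-\Phi(x_a)=\frac u{u-1}(f^\prec(b)-f^\prec(a))$. We may therefore take
$$c_i=\frac{(u-1)\,\omega_i}{(x_a-x_i+1)(x_b-x_i+1)},$$
which is positive for $i>b$. ∎

### 4.2. Positivity at initial and final sets

Now take $I=[N]$, and suppose that the sets in $\mathcal X$ all have the same size. Let $V\subseteq\bigwedge E$ be the $L_J$-module with orthonormal basis $e_X=\bigwedge_{i\in X}e_i$ for $X\in\mathcal X$. By Pieri's rule,
$$V\otimes\Delta(\rho)=\bigoplus_{Y\in\mathcal X}\Delta(\rho+Y).$$
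Let $\Pi_Y$ be the projections onto the summands, and put $p_Y(X)=\|\Pi_Y(e_X\otimes v_\rho)\|^2$.

**Lemma 4.4.** *Extend $p_Y$ to an exchange system. If $X$ is initial for $\prec$, then $p_Y^\prec(X)$ is $1$ when $X=Y$ and $0$ otherwise.*

*Proof.* We use basic facts about Verma modules and central characters [Hu, Chapter 1]. Distinct dominant weights have distinct central characters. Hence some central element $\zeta$ of the enveloping algebra of $\mathrm{Lie}(L_J)$ acts on $V\otimes\Delta(\rho)$ as $\Pi_Y$.

Let $\mathcal V(\sigma)$ be the Verma module with highest weight vector $v$. Let $Z_X(\sigma)$ be the coefficient of $e_X\otimes v$ in $\zeta(e_X\otimes v)$, taken with respect to a weight basis of $\mathcal V(\sigma)$. This is a polynomial in $\sigma$. Passing to the irreducible quotient shows that $Z_X(\rho)=p_Y(X)$.

Define the dot action by $(w\cdot\sigma)_{w(i)}-w(i)=\sigma_i-i$. Take $i\in J$, and put $s=(i,i+1)$ and $h=\sigma_i-\sigma_{i+1}$. We claim that
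$$h\bigl(Z_{sX}(s\cdot\sigma)-Z_X(\sigma)\bigr)=Z_X(\sigma)-Z_{sX}(\sigma).\tag{5}$$
By polynomiality we may assume that $h$ is a positive integer. Then $v'=E_{i+1,i}^{h+1}v$ generates a copy of $\mathcal V(s\cdot\sigma)$.

Let $V_0=\langle e_X,e_{sX}\rangle$, and let $\mathcal V_0$ be the span of the vectors $E_{i+1,i}^rv$. These are direct summands for the copy of $\mathfrak{sl}_2$ attached to $i$, with complements given by the remaining weight spaces. So $\zeta$, followed by projection, is an $\mathfrak{sl}_2$-endomorphism $\zeta_0$ of $V_0\otimes\mathcal V_0$.

If $sX=X$, then $\zeta_0$ is a scalar and (5) follows. Otherwise $V_0\otimes\mathcal V_0$ is the sum of two Verma modules with highest weights $h\pm1$ and different central characters. In terms of standard generators of $\mathfrak{sl}_2$, it follows that
$$\zeta_0=c+c'\bigl(\mathsf e\otimes\mathsf f+\mathsf f\otimes\mathsf e+\tfrac12\mathsf h\otimes\mathsf h\bigr)$$
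for some scalars $c,c'$. Let $e_X$ have $\mathsf h$-weight $\eta=\pm1$. Since $v'$ has $\mathsf h$-weight $-h-2$, we find
$$Z_X(\sigma)=c+\tfrac12\eta c'h,\quad Z_{sX}(\sigma)=c-\tfrac12\eta c'h,\quad Z_{sX}(s\cdot\sigma)=c+\tfrac12\eta c'(h+2).$$
This proves (5).

Given $\prec$, let $w$ be the block-preserving permutation such that $w(i)<w(j)$ whenever $i\prec j$. By (5), the functions $X\mapsto Z_{wX}(w\cdot\rho)$ obey (4). Thus $p^\prec_Y(X)=Z_{wX}(w\cdot\rho)$.

If $X$ is initial, then $e_{wX}\otimes v$ is a highest weight vector of $V\otimes\mathcal V(w\cdot\rho)$, of weight $w\cdot(\rho+X)$. By Harish-Chandra's theorem, $\zeta$ acts on it by the same scalar as on $\Delta(\rho+X)$. ∎

**Proposition 4.5.** *Put $q_X=\|P(e_X\otimes v_\rho)\|^2$. Then $q_X\ge1-\delta$.*

*Let $\Psi:V\otimes M\to M'$ be an $L_J$-homomorphism, and write $\psi_X=\Psi(e_X\otimes-)$. Extend $f(X)=P\psi_X^*\psi_X|_{M^\rho}$ to an exchange system. If $X$ is initial for $\prec$, then*
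$$q_X\,f^\prec(X)=P\psi_X^*P\psi_X|_{M^\rho}.$$
*In particular, $f^\prec(X)$ is positive semidefinite. The same statements hold for $V^*$ and its dual basis, with "final" in place of "initial".*

*Proof.* Since $q_X=p_X(X)$ and $0\le p_X\le1$, the first claim follows from Lemmas 4.2 and 4.4.

Restrict $\Psi$ to $V\otimes\Delta(\rho)\otimes M^\rho$, using the isotypic decomposition of $M$. By Schur's Lemma, this restriction satisfies $\Psi^*\Psi=\sum_Y\Pi_Y\otimes Q_Y$ for some operators $Q_Y$ on $M^\rho$. Hence $f(X)=\sum_Yp_Y(X)Q_Y$, and Lemma 4.4 gives $f^\prec(X)=Q_X$. Inserting $P$ between $\psi_X^*$ and $\psi_X$ retains only the summand $Y=X$, which is $q_XQ_X$.

For $V^*$, replace $\rho+Y$ by $\rho-Y$ here and in Lemma 4.4. The only other change is that $e_{wX}^*$ is a highest weight vector when $X$ is final. ∎

## 5. Proof of Theorem 1.3

The main step is the case of one column.

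**Theorem 5.1.** *Let $\mathcal X$ be a stable collection of $m$-subsets of $[N]$, and let $V=\langle e_X:X\in\mathcal X\rangle$. Every weight of $\bigwedge V$ that is $65m$-separated on $J$ is a $J$-highest weight.*

Suppose that $\gamma$ is a counterexample. Apply Lemma 3.2 and rename $J'$ as $J$. We obtain $B$, $a$, $b$, $t$ and $\rho$ such that (3) holds for
$$M=\textstyle\bigwedge V\otimes\mathrm{Sym}^tE_B.$$
Put $H=M^\rho\ne0$ and $u=x_a-x_b$. Note that $u>t+1$.

Let $X,Y\in\mathcal X$. Passing from $\gamma$ to any of $\rho$, $\rho\pm X$ or $\rho\pm X\pm Y$ reduces each difference within a block by at most $3$. These differences are at least $65$ to begin with. All these weights are therefore $62m$-separated, and Section 4 applies to each of them.

### 5.1. Step operators

Let $\psi_X$ be exterior multiplication by $e_X$ on $M$. Its adjoint $\psi_X^*$ is contraction. Proposition 4.5 applies to both families of operators. The operators $\psi_X\psi_X^*=1-\psi_X^*\psi_X$ are commuting orthogonal projections.

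Put $z_X=P\psi_XP$. Call $X$ and $Y$ *neighbours* if $|X\setminus Y|=1$.

**Lemma 5.2.**

(i) *If $\sigma$ is $62m$-separated and $v\in M^\sigma$, then $\|\psi_Xv-z_Xv\|^2$ and $\|\psi^*_Xv-z^*_Xv\|^2$ are at most $3\delta\|v\|^2$.*

(ii) *$z_X^2=0$.*

(iii) *If $X,Y$ are neighbours and $\sigma\in\{\rho,\rho-X,\rho-X-Y\}$, then $z_Xz_Y=c\,z_Yz_X$ on $M^\sigma$ for some scalar $c\ne0$.*

*Proof.* For (i), take $\|v\|=1$ and apply Proposition 4.5 at the weight $\sigma$. Each $f(X)$ has operator norm at most $1$. By Lemma 4.2,
$$\|\psi_Xv-z_Xv\|^2=\langle (f(X)-q_Xf^\prec(X))v,v\rangle\le\delta+\delta(1+\delta)\le3\delta.$$
The proof for $\psi^*_X$ is the same.

For (ii) and (iii), let $v\in M^\sigma$. Exterior multiplication and the map $v_\sigma\mapsto v$ give a homomorphism $V\otimes V\otimes\Delta(\sigma)\to M$ that kills the symmetric part. It sends
$$y_{XY}=P\bigl(e_X\otimes P(e_Y\otimes v_\sigma)\bigr)$$
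to $z_Xz_Yv$. The antisymmetric part $\bar y_{XY}$ of $y_{XY}$ lies in $(\bigwedge^2V\otimes\Delta(\sigma))^{\sigma+X+Y}$. By (F2), this space is zero if $X=Y$. This proves (ii).

In (iii), the space has dimension at most $1$. The weights $\sigma$, $\sigma+X$ and $\sigma+Y$ are $62m$-separated, so the first claim of Proposition 4.5, used twice, gives
$$\|y_{XY}-e_X\otimes e_Y\otimes v_\sigma\|\le2\sqrt\delta<1/\sqrt2.$$
The antisymmetric part of $e_X\otimes e_Y$ has norm $1/\sqrt2$, so $\bar y_{XY}\ne0$. Likewise $\bar y_{YX}\ne0$. The two vectors are proportional, which proves (iii). ∎

### 5.2. Occupation operators

Extend $d(X)=P\psi_X\psi_X^*|_H$ to an exchange system. Its values are Hermitian operators on $H$. Define
$$O_X=d^\prec(X)\ \text{ with $X$ final},\qquad U_X=1-d^\prec(X)\ \text{ with $X$ initial}.$$
By Proposition 4.5, these are positive multiples of $z_Xz_X^*$ and $z_X^*z_X$ respectively. By Lemma 4.2, in operator norm,
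$$\|O_X-d(X)\|\le\delta,\qquad\|1-U_X-d(X)\|\le\delta.\tag{6}$$
Let $\pi_X$ be the orthogonal projection of $H$ onto the image of $O_X$.

Write $\|\cdot\|_1$ for the trace norm. Call an operator $C$ on $H$ *tame* if its trace is real and $\|C\|_1\le2\operatorname{tr}C$. Non-negative linear combinations of tame operators are tame.

**Lemma 5.3.**

(i) *The image of $\pi_X$ is $\ker U_X$, and $\|d^\prec(X)-\pi_X\|\le4\delta$ for every ordering.*

(ii) *Suppose that $b\notin X$, and that $Y$ is obtained from $X$ by replacing an element $i$ by $b$, where $a\le i<b$. Then $\pi_X\le\pi_Y$.*

(iii) *If $X,Y$ are neighbours, then $O_Y(1-\pi_X)$ and $U_Y\pi_X$ are tame.*

*Proof.* (i) Lemma 5.2(ii) gives $U_XO_X=0$. By (6), $\|O_X+U_X-1\|\le2\delta$, so $O_X+U_X$ is invertible. The images of $O_X$ and $U_X$ are therefore orthogonal complements. Moreover $O_X-\pi_X=(O_X+U_X-1)\pi_X$ has norm at most $2\delta$. Both $O_X$ and $d^\prec(X)$ lie within $\delta$ of $d(X)$, and the bound follows.

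(ii) On $M^{\rho-X}$, the map $z_Yz_X$ is a multiple of $z_Xz_Y$. The latter factors through $M^{\rho-X+Y}$, which is zero by (3). Hence $U_YO_X=0$, and (i) gives the result.

(iii) Let $H_0$ be the orthogonal complement of $\ker O_X\cap\ker O_Y$ in $\ker O_X$. Let $v\in H_0$ be a unit vector.

By the adjoints of Lemma 5.2(ii) and (iii), the vector $z_X^*z_Y^*z_Yz_Xv$ is killed by both $z_X^*$ and $z_Y^*$. It is therefore orthogonal to $v$, and so $z_Yz_Xv=0$. Two applications of Lemma 5.2(i) now give $\|\psi_Y\psi_Xv\|\le2\sqrt{3\delta}$. On the other hand, by (6),
$$\|\psi_Y\psi_Xv\|^2\ge1-\langle d(X)v,v\rangle-\langle d(Y)v,v\rangle\ge1-2\delta-\langle O_Yv,v\rangle.$$
Thus $\langle O_Yv,v\rangle\ge1-14\delta$.

It follows that $O_Y(1-\pi_X)$ has trace at least $(1-14\delta)\dim H_0$. Its rank is $\dim H_0$ and its operator norm is at most $1+\delta$. Since $1+\delta\le2(1-14\delta)$, it is tame.

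For $U_Y\pi_X$, replace $O$ by $U$ and $d$ by $1-d$, and interchange each $z$ and $\psi$ with its adjoint. This uses Lemma 5.2(iii) at $\sigma=\rho-X-Y$. ∎

### 5.3. A trace that is non-negative

Let $\mathcal S$ consist of the sets $S\subseteq[N]\setminus\{a,b\}$ such that $S\cup\{a\}\in\mathcal X$. We abbreviate $S\cup\{i\}$ to $Si$. For orderings $\prec$ in which $B$ begins with $a,b$, put
$$A^\prec(S)=d^\prec(Sb)-d^\prec(Sa).$$
This is an exchange system on $\mathcal S$, with $I=[N]\setminus\{a,b\}$. Let $\prec_0$ be the natural ordering with $b$ moved to second place in $B$, and write $A(S)=A^{\prec_0}(S)$.

**Proposition 5.4.** $\sum_{S\in\mathcal S}\operatorname{tr}A(S)\ge0$.

*Proof.* Fix $S$. By Lemma 5.3(ii), the operators
$$\pi_{Sa},\qquad\pi_{Sb}-\pi_{Sa},\qquad1-\pi_{Sb}$$
are orthogonal projections with sum $1$. For each of them we find an ordering in which $A^\prec(S)$ times that projection is tame.

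*The middle projection.* Let it have rank $r$. By Lemma 5.3(i), it lies within $8\delta$ of $A(S)$. So $A(S)(\pi_{Sb}-\pi_{Sa})$ has trace at least $(1-8\delta)r$ and trace norm at most $(1+8\delta)r$. It is therefore tame.

*The last projection.* Let $D(S)=A^\prec(S)$ for an ordering in which $S$ is final. As the order on $I=B\setminus S$ varies, the functions $i\mapsto d^\prec(Si)$ form an exchange system on the singletons of $I$. When $i$ is last in $I$, the set $Si$ is final. Lemma 4.3 gives
$$D(S)=\sum_{i\in B\setminus S}c_i\,O_{Si},\qquad c_i>0\text{ for } i>b.$$
Multiply on the right by $1-\pi_{Sb}$. The terms with $i\le b$ vanish, because $\pi_{Si}\le\pi_{Sb}$. The other terms are tame by Lemma 5.3(iii). Thus $D(S)(1-\pi_{Sb})$ is tame.

*The first projection.* Put $T=S\cup\{a,b\}$, and let $D'(S)=A^\prec(S)$ for an ordering in which $T$ is initial. Apply Lemma 4.3 to $i\mapsto1-d^\prec(T\setminus\{i\})$ on $I=T\cap B$. When $i$ is last in $I$, the set $T\setminus\{i\}$ is initial. Hence
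$$D'(S)=\sum_{i\in T\cap B}c'_i\,U_{T\setminus\{i\}},\qquad c'_i>0\text{ for } i>b.$$
Multiply on the right by $\pi_{Sa}$. The term with $i=b$ vanishes by Lemma 5.3(i). For $i<b$, the set $T\setminus\{i\}$ is obtained from $Sa$ by replacing $i$ by $b$, so these terms vanish by Lemma 5.3(ii). The other terms are tame. Thus $D'(S)\pi_{Sa}$ is tame.

Adding the three operators, we see that
$$C(S)=D'(S)\pi_{Sa}+A(S)(\pi_{Sb}-\pi_{Sa})+D(S)(1-\pi_{Sb})$$
is tame. Put $\Sigma=\sum_S\|A(S)\|_1$. Lemma 4.2 for the trace norm gives
$$\sum_S\|A(S)-C(S)\|_1\le\sum_S\|A(S)-D'(S)\|_1+\sum_S\|A(S)-D(S)\|_1\le2\delta\Sigma.$$
Therefore
$$\sum_S\operatorname{tr}A(S)\ge\tfrac12\sum_S\|C(S)\|_1-2\delta\Sigma\ge\bigl(\tfrac12-3\delta\bigr)\Sigma\ge0.\qquad∎$$

### 5.4. The same trace is negative

**Proposition 5.5.** *The operator $\sum_{S\in\mathcal S}A(S)$ is negative definite.*

*Proof.* For $i\in B$, put $F^\prec(i)=\sum_{X\ni i}d^\prec(X)$. This is an exchange system on the singletons of $B$. Extend $G(i)=P(1\otimes E_{ii})|_H$ to another such system.

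At the natural ordering, $F(i)+G(i)=\rho_i$. If $w(i)\in B$ denotes the position of $i$ in $\prec$, then the functions $i\mapsto x_i+w(i)$ obey (4). By uniqueness,
$$F^\prec(i)+G^\prec(i)=x_i+w(i).$$
Write $G_a=G^{\prec_0}(a)$ and $G_b=G^{\prec_0}(b)$. Sets containing both $a$ and $b$ cancel in the following difference, so
$$\sum_SA(S)=F^{\prec_0}(b)-F^{\prec_0}(a)=1-u+G_a-G_b.\tag{7}$$

The ordering $\prec_0$ is reached without moving $a$. Hence $G_a=G(a)\le t$.

Give $\mathrm{Sym}\,E_B$ the inner product for which multiplication by $e_i$ is adjoint to $\partial/\partial e_i$. Apply Proposition 4.5 to the multiplication map
$$E_B\otimes M\to\textstyle\bigwedge V\otimes\mathrm{Sym}^{t+1}E_B.$$
The function $f$ there is $1+G$, so $G^\prec(b)\ge-1$ whenever $b$ comes first. Swapping $a$ and $b$ in $\prec_0$ turns this into
$$\frac{uG_b-G_a}{u-1}\ge-1.$$
Consequently
$$u(G_a-G_b)=(u-1)G_a-(uG_b-G_a)\le(u-1)(t+1).$$
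By (7), $\sum_SA(S)\le\frac{u-1}u(t+1-u)<0$. ∎

Since $H\ne0$, Propositions 5.4 and 5.5 contradict each other. This proves Theorem 5.1.

*Proof of Theorem 1.3.* Suppose that some tuple has type $\lambda$. Apply Lemma 3.1 with $N=\lambda_1$, $V=\bigwedge^mE$ and $\gamma=\lambda'$, and with $\kappa$ in place of $\nu$.

At each loose index, $\gamma_i-\gamma_{i+1}\ge70k$. So for $i\in J_j$,
$$\gamma_i^{(j)}-\gamma_{i+1}^{(j)}\ge\frac{68}{70k}(\gamma_i-\gamma_{i+1}).$$
Thus $\gamma^{(j)}$ is $68m$-separated on $J_j$. By Theorem 5.1 it is a $J_j$-highest weight of $\bigwedge V$, necessarily in degree $\kappa'_j$. Lemma 3.1 and (2) complete the proof. ∎

## 6. Proof of Theorem 1.4

For general $\mu$ we have no analogue of the relation $z_X^2=0$. We use the Casimir operator instead, at the cost of a stronger hypothesis. Let $V=\Delta^\mu E$.

**Proposition 6.1.** *Let $\gamma$ be a weight of $\bigwedge^rV$. Suppose that $\gamma_i-\gamma_{i+1}\ge g$ for all $i\in J$, where $g>2\sqrt{m^3(m+N)r}$. Then $\gamma$ is a $J$-highest weight.*

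*Proof.* Suppose not. Apply Lemma 3.2, rename $J'$ as $J$, and take a unit vector $v\in M^\rho$. The weight $\tau=\gamma+t\varepsilon_a$ has $M^\tau=0$.

Let $\psi(y)$ be exterior multiplication by $y\in V$. Define a positive semidefinite operator $\Gamma$ on $V$ by $\langle\Gamma y,y\rangle=\|\psi(y)^*v\|^2$, and write $o(y)$ for this number. Then $\operatorname{tr}\Gamma=r$.

Choose an orthonormal weight basis of $V$ made of strings $y_0,\dots,y_p$ for the $\mathfrak{sl}_2$ generated by $E_{ab}$ and $E_{ba}$. Here $p\le m$. The element $E_{aa}-E_{bb}$ acts on $v$ by $\rho_a-\rho_b\ge g+t$, and its eigenvalues on $\mathrm{Sym}^tE_B$ are at most $t$. Hence
$$g\le\sum_{\text{strings}}\sum_{l=0}^p(p-2l)\,o(y_l)=\sum_{\text{strings}}\sum_{l=0}^{p-1}(l+1)(p-l)\bigl(o(y_l)-o(y_{l+1})\bigr).$$
For each basis vector $y$ that has a successor $y^-$ in its string, put $v_y=\psi(y^-)\psi(y)^*v$. Then $\|v_y\|^2\ge o(y)-o(y^-)$, so
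$$g\le m^2\sum_y\|v_y\|^2.\tag{8}$$

Each $v_y$ has weight $\tau$. Below, sums over $i<j$ are restricted to $i\sim j$, and $2\varrho=\sum_{i<j}(\varepsilon_i-\varepsilon_j)$. By the Casimir formula, $\sum_{i<j}E_{ji}E_{ij}$ acts on the $\tau$-weight space of $\Delta(\sigma)$ by
$$\tfrac12|\sigma-\tau|^2+(\sigma-\tau,\tau+\varrho).$$
Since $M^\tau=0$, each $\sigma-\tau$ that arises is a non-empty sum of roots $\alpha_i$ with $i\in J$. The scalar is therefore at least $g$, and
$$g\|v_y\|^2\le\sum_{i<j}\|E_{ij}v_y\|^2.\tag{9}$$

As $E_{ij}v=0$, we have
$$E_{ij}v_y=\psi(E_{ij}y^-)\psi(y)^*v-\psi(y^-)\psi(E_{ji}y)^*v.$$
Thus
$$\|E_{ij}v_y\|^2\le2\|E_{ij}y^-\|^2\,o(y)+2\,o(E_{ji}y).$$
On $V$, the operator $\Omega=\sum_{i<j}E_{ji}E_{ij}$ is bounded above by the full Casimir scalar $\sum_i\mu_i(\mu_i+N+1-2i)\le m(m+N)$. Summing the last inequality gives
$$\sum_y\sum_{i<j}\|E_{ij}v_y\|^2\le2m(m+N)r+2\operatorname{tr}(\Gamma\Omega)\le4m(m+N)r.$$
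With (8) and (9), this yields $g^2\le4m^3(m+N)r$, a contradiction. ∎

*Proof of Theorem 1.4.* Suppose that $\lambda$ is the weight of a tuple, and put $R=\sqrt{m^3(m+N)\nu_1'}>1$. Lemma 3.1 gives weights $\gamma^{(j)}$ whose gaps at their loose indices are at least $4R-2>2R$. Proposition 6.1 applies to each of them, and the last part of Lemma 3.1 finishes the proof. ∎

## 7. Corollaries

Throughout this section, $\kappa$ and $k$ are as in Theorem 1.3, and $s$ is an integer with $\binom sm\ge\kappa'_1$.

### 7.1. Partitions above a minimal constituent

**Corollary 7.1.** *Let $\lambda$ be a partition of $mn$ satisfying (1). Then $\chi^\lambda$ is a constituent of $\phi_\nu^{(m^n)}$ if and only if $\lambda$ dominates the label of a minimal constituent. This holds, in particular, if $\lambda$ has at most $mn/s$ parts.*

*Proof.* By (F1), a partition that dominates a type is itself a type. So the equivalence follows from Theorem 1.3.

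There is a tuple that uses only subsets of $[s]$. For $r\le s$, the $r$ largest terms of its weight have sum at least $rmn/s$. If $\lambda'_1\le mn/s$, the decreasing rearrangement of this weight dominates $\lambda'$. Then $\lambda$ is a type by (F1). ∎

### 7.2. Almost all partitions with bounded first part

**Corollary 7.2.** *Among the partitions of $mn$ with first part at most $N$, the proportion that label a constituent of $\phi_\nu^{(m^n)}$ is at least*
$$1-\frac{142kN^3(1+\log N)}n-Ne^{-(N-1)/s}.$$

*Proof.* We may assume that the bound is positive. Let $p(r)$ count the partitions of $r$ with first part at most $N$. Comparing their conjugates with weak compositions, before and after adding a staircase, gives the classical bounds
$$\binom{r+N-1}{N-1}\le N!\,p(r)\le\binom{r+\binom N2+N-1}{N-1}.$$
Put $r=mn$ and $g=\lceil140km(1+\log N)\rceil$. Exactly $p\bigl(r-g\binom{N+1}2\bigr)$ of our partitions contain each of $1,\dots,N$ at least $g$ times. These satisfy (1). By the displayed bounds, their proportion is at least
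$$\Bigl(1-\frac{(g+1)N^2}r\Bigr)^{N}\ge1-\frac{142kN^3(1+\log N)}n.$$

Their conjugates have $N$ distinct positive parts. So at most $\frac N{N!}\binom{r-\lfloor r/s\rfloor-1}{N-1}$ of them have more than $r/s$ parts. This number is at most $N(1-1/s)^{N-1}p(r)$. Corollary 7.1 applies to the rest. ∎

For example, fix an odd $m\ge5$ and a number $\theta$ with $1/m<\theta<1/3$. As $n\to\infty$, almost every partition of $mn$ with first part at most $n^\theta$ labels a constituent of the Foulkes character $\phi^{(m^n)}_{(n)}$.

### 7.3. Kronecker coefficients

Let $\alpha,\beta,\gamma$ be partitions of $n$. It is known that if $\langle\chi^\alpha\chi^\beta,\chi^\gamma\rangle>0$, then some three-dimensional array of zeros and ones has plane sums $\alpha',\beta',\gamma'$; see [IMW, Section 2]. Theorem 5.1 gives a converse.

**Corollary 7.3.** *Suppose that for each $\lambda\in\{\alpha,\beta,\gamma\}$, every $i<\lambda_1$ is a part of $\lambda$ at least $390(1+\log\lambda_1)$ times. Then $\langle\chi^\alpha\chi^\beta,\chi^\gamma\rangle>0$ if and only if such an array exists.*

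*Proof.* Take three blocks of sizes $\alpha_1,\beta_1,\gamma_1$, and let $\mathcal X$ consist of the triples meeting each block once. Then $V\cong\mathbb C^{\alpha_1}\otimes\mathbb C^{\beta_1}\otimes\mathbb C^{\gamma_1}$.

By Schur–Weyl duality, the Kronecker coefficient is the multiplicity of the highest weight $(\alpha',\beta',\gamma')$ in $\bigwedge^nV$. The arrays index a basis of the corresponding weight space. This weight is $195$-separated, so Theorem 5.1 applies with $m=3$. ∎

For positivity in the different setting of three characters of very large degree, see Slonim [Sl].

### 7.4. The separation hypothesis

The linear dependence on $k$ in Theorem 1.3 is necessary for every $m$. Take $\kappa=(k)$ with $k\ge3$, and let $\lambda'=(k^{m-1},k-1,1)$. If $\dim E=m+1$, then $\mathrm{Sym}^k\bigwedge^mE$ is irreducible with highest weight $(k^m)$. So $\lambda'$ is a weight, but $\chi^\lambda$ is not a constituent. The only loose index is $m$, and $\lambda'$ is $(k-2)$-separated on it. Thus $70km$ cannot be replaced by $k-2$.

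Two questions remain open. We do not know whether the logarithm in (1) can be removed; it enters only through Lemma 4.2. Nor do we know whether the hypothesis of Theorem 1.4 can be weakened to $C\nu_1$-separation, with $C$ depending only on $\mu$.

## References

[BZ] A. D. Berenstein and A. V. Zelevinsky, *Triple multiplicities for $sl(r+1)$ and the spectrum of the exterior algebra of the adjoint representation*, J. Algebraic Combin. 1 (1992).

[dBPW] M. de Boeck, R. Paget and M. Wildon, *Plethysms of symmetric functions and highest weight representations*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1810.03448.

[BCI] P. Bürgisser, M. Christandl and C. Ikenmeyer, *Even partitions in plethysms*, J. Algebra 328 (2011); arXiv:1003.4474.

[EV] P. Etingof and A. Varchenko, *Dynamical Weyl groups and applications*, Adv. Math. 167 (2002).

[FI] N. Fischer and C. Ikenmeyer, *The computational complexity of plethysm coefficients*, Comput. Complexity 29 (2020); arXiv:2002.00788.

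[Fu] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, American Mathematical Society, 2008.

[IMW] C. Ikenmeyer, K. D. Mulmuley and M. Walter, *On vanishing of Kronecker coefficients*, Comput. Complexity 26 (2017); arXiv:1507.02955.

[KNV] S. Khoroshkin, M. Nazarov and E. Vinberg, *A generalized Harish-Chandra isomorphism*, Adv. Math. 226 (2011), 1168–1180.

[KR] C. Klivans and V. Reiner, *Shifted set families, degree sequences, and plethysm*, Electron. J. Combin. 15 (2008); arXiv:math/0610787.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Mi] J. Mickelsson, *Step algebras of semi-simple subalgebras of Lie algebras*, Rep. Math. Phys. 4 (1973).

[PW1] R. Paget and M. Wildon, *Minimal and maximal constituents of twisted Foulkes characters*, J. London Math. Soc. 93 (2016).

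[PW2] R. Paget and M. Wildon, *Generalized Foulkes modules and maximal and minimal constituents of plethysms of Schur functions*, Proc. London Math. Soc. 118 (2019).

[Sl] Z. Slonim, *Kronecker coefficients of large degree and Littlewood–Richardson inequalities*, arXiv:2611.11593.

[St] R. P. Stanley, *Positivity problems and conjectures in algebraic combinatorics*, in Mathematics: Frontiers and Perspectives, American Mathematical Society, 2000, 295–319.
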